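\documentclass[leqno,12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rn}{{\mathbf R^n}}
\newcommand{\ev}{\mathbf E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ift}{\mathcal F^{-1}}
\newcommand{\Fh}{{\mathcal F_h}}
\newcommand{\X}{\mathsf X}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Majorizing kernels and the range of stochastic cascades]{A characterization of majorizing kernels and the range of stochastic cascades for the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35Q30, 42B37, 60J80; Secondary 76D05, 76M35}

\begin{abstract}
We prove that an even nonnegative function is dominated by a solution of $h*h\le B|\xi|^\theta h$ exactly when its inverse Fourier transform multiplies $\dot H^\theta$ into $L^2$. We then determine the range of the vector-valued Le Jan-Sznitman cascade itself, in every dimension $n\ge2$. In a Fourier lattice that admits cutoffs, the cascade is integrable for all small data if and only if the lattice embeds in the Koch-Tataru space $BMO^{-1}$. In particular there is a global cascade representation in the plane, although the plane has no majorizing kernel of exponent one. Integrability is lost in finite time for large multiples of every nonzero datum and, in the plane, under every nonzero steady force.
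\end{abstract}
\maketitle

\section{Introduction}

The stochastic cascade of Le Jan and Sznitman \cite{LS} expresses the Fourier transform of a Navier-Stokes flow as the mean of a multiplicative functional $\X(\xi,t)$ of a branching process. The usual way to ensure that this mean exists \cite{FRG} is to dominate the data by a positive solution of
\begin{equation}\label{eq:conv}
h*h(\xi)\le B|\xi|^\theta h(\xi),\qquad \xi\in\Rn\setminus\{0\},\quad\theta\ge0,\quad B>0 .
\end{equation}
These solutions are the majorizing kernels of exponent $\theta$, and they form the class $\mathcal H^\theta(\Rn)$. Our first theorem identifies the functions that can be dominated in this way. Let $M^\theta$ be the space of $v\in L^2_{\rm loc}$ satisfying the trace inequality
$$\|v\phi\|_2\le A\|(-\Delta)^{\theta/2}\phi\|_2\quad\text{for all }\phi\in\mathcal S(\Rn),$$
normed by the least $A$.

\begin{theorem}\label{th:kernels}
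Let $n\ge1$, $\theta\ge0$, and let $f\ge0$ be even, measurable and not almost everywhere zero. Then $f\le h$ a.e.\ for some $h\in\mathcal H^\theta(\Rn)$ if and only if $f$ is tempered and $\ift f\in M^\theta$. The infimum of the constants $B$ of such kernels is comparable to $\|\ift f\|_{M^\theta}$, with constants depending only on $n$ and $\theta$.
\end{theorem}

Since $|\hat u_0|$ is even for a real velocity field $u_0$, this describes all real data accessible to majorizing kernels. The classification problem is raised in \cite{W} and \cite{OO}. In the latter paper Orum and Ossiander prove that $\mathcal H^\theta(\Rn)$ is empty for $\theta\ge n/2$. They relate the spaces induced by algebraic and product kernels to the spaces $BMO^{-1}$ and $BMO_T^{-1}$ of Koch and Tataru \cite{KT}, and leave the general kernel open. Corollary \ref{cor:emb} below settles this for real-valued data.

Domination by a kernel is only a sufficient condition, and for $n=2$ it is unavailable at the exponent $\theta=1$ that gives global solutions. The underlying question is when $\ev|\X(\xi,t)|$ is finite. Our main theorem answers it for spaces defined by the size of the Fourier transform.

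A \emph{Fourier lattice} is a normed space $\mathcal E$ of real distributions, with Fourier transforms that are tempered functions, such that $g\in\mathcal E$, $v$ real and $|\hat v|\le|\hat g|$ imply $v\in\mathcal E$ and $\|v\|_{\mathcal E}\le\|g\|_{\mathcal E}$. A vector field $u$ is given the norm of $\ift|\hat u|$. Fix a real $\varphi\in C_c^\infty(\Rn)$ equal to $1$ on the unit ball, and put $\varphi_{y,R}(x)=\varphi((x-y)/R)$. We say that $\mathcal E$ \emph{admits cutoffs} if multiplication by $\varphi_{y,R}$ is bounded on $\mathcal E$ uniformly in $y$ and $R$.

\begin{theorem}\label{th:main}
Let $n\ge2$ and let $\mathcal E$ be a Fourier lattice that admits cutoffs. The unforced cascade is integrable on $(0,\infty)$ for all sufficiently small data in $\mathcal E$ if and only if $\mathcal E\hookrightarrow BMO^{-1}$. There is a largest such lattice, namely
$$\mathcal K=\{g:\ \ift|\hat g|\in BMO^{-1}\}.$$
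\end{theorem}

The pseudomeasure space $P\!M^{n-1}$ lies in $\mathcal K$, because $\ift|\xi|^{1-n}$ is a multiple of $\operatorname{div}(x/|x|)$. So the global representation of Le Jan and Sznitman does extend to the plane, with a functional that is integrable but not necessarily bounded. Theorems \ref{th:suff} and \ref{th:nec} give the two halves of Theorem \ref{th:main} quantitatively and on finite time intervals. The second of them needs no lattice hypothesis.

Necessity rests on a divergence criterion for the vector-valued functional, which also gives the following result. Part (b) shows that the planar obstruction of \cite{OO} is a real one for steady forcing.

\begin{theorem}\label{th:loss}
{\rm(a)} Let $n\ge2$, let $u_0\ne0$ be a datum, and let $T>0$. For all large $\lambda$, the cascade of $\lambda u_0$ has $\ev|\X(\xi,t)|=\infty$ for all $t\ge T$ and almost every $\xi$ with $\hat u_0(\xi)\ne0$.

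{\rm(b)} Let $n=2$. For every datum and every steady force $F\neq0$, however small, there is $T<\infty$ such that $\ev|\X(\xi,t)|=\infty$ for all $t\ge T$ and almost every $\xi$ with $\hat F(\xi)\ne0$.
\end{theorem}

Dascaliuc, Pham and Thomann \cite{DPT} proved integrability for small data in critical Fourier-Herz spaces in dimensions $n\ge3$, by comparison with the scalar equation of Montgomery-Smith \cite{MS}. The analytic form of that comparison is surveyed in \cite{LR}. Blow-up for the scalar equation \cite{MS,DPT} does not decide whether $\X$ is integrable, since the vector products in $\X$ may vanish. For $\X$ itself, loss of integrability was proved by Dascaliuc, Pham, Thomann and Waymire \cite{DPTW} in the plane, with dissipation $(-\Delta)^\gamma$, $1/2<\gamma<1$, for data that are large on an annulus. Their proof uses a closed formula special to two dimensions. Our divergence results concern the representation, and do not assert that the flow becomes singular.

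The paper is arranged as follows. Section \ref{sec:2} defines the cascade. Section \ref{sec:3} proves Theorem \ref{th:kernels} and locates the majorization spaces. Section \ref{sec:4} contains the divergence criterion and the proof of Theorem \ref{th:loss}. Section \ref{sec:5} proves Theorem \ref{th:main}.

\section{Background and notation}\label{sec:2}

We normalize the Fourier transform by $g(x)=\int\hat g(\xi)e^{\mathrm ix\cdot\xi}d\xi$, so that products transform into convolutions. A function $f$ is \emph{tempered} if $(1+|\xi|)^{-\ell}f\in L^1$ for some $\ell$. We write $D_r=\{|\xi|\le r\}$ and $\mathbf e_\xi=\xi/|\xi|$. The orthogonal projection onto $\xi^\perp$ is $P(\xi)$; it is the symbol of the Leray projection $\mathbf P$. The dot product on $\mathbf C^n$ is bilinear.

A \emph{datum} $u_0$, and likewise a \emph{steady force} $F$, is a real divergence-free vector field whose Fourier transform is a tempered function. We take Borel representatives satisfying $\hat u_0(-\xi)=\overline{\hat u_0(\xi)}$ and $\xi\cdot\hat u_0(\xi)=0$ everywhere, and similarly for $\hat F$. With unit viscosity, the mild form of the Navier-Stokes equations is
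\begin{equation}\label{eq:FNS}
\hat u(\xi,t)=e^{-t|\xi|^2}\hat u_0(\xi)+\int_0^te^{-(t-s)|\xi|^2}\Big(\hat F(\xi)+|\xi|\int\hat u(\eta,s)\star_\xi\hat u(\zeta,s)\,d\eta\Big)ds ,
\end{equation}
where $\zeta=\xi-\eta$. Here $\star_\xi$ may be either the product of \cite{LS} or its symmetrization from \cite{DPT}:
$$z\otimes_\xi w=-\mathrm i(z\cdot\mathbf e_\xi)P(\xi)w,\qquad z\odot_\xi w=\tfrac12(z\otimes_\xi w+w\otimes_\xi z).$$
All our results hold for both. Note that $|z\star_\xi w|\le|z||w|$.

Fix a measurable family of strictly positive probability densities $K(\xi,\cdot)$ on $\Rn$. A particle of type $\xi\ne0$ has an exponential lifetime $S$ with rate $|\xi|^2$. A fair coin then decides whether it dies or splits into particles of types $\eta$ and $\zeta=\xi-\eta$, where $\eta$ has density $K(\xi,\cdot)$. The offspring evolve independently. The genealogy is a critical Galton-Watson tree and is therefore finite, so we may define
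$$\X(\xi,t)=\begin{cases}
\hat u_0(\xi)&\text{if }S\ge t,\\
2|\xi|^{-2}\hat F(\xi)&\text{if $S<t$ and the particle dies},\\[.5ex]
\dfrac{2\,\X_1(\eta,t-S)\star_\xi\X_2(\zeta,t-S)}{|\xi|K(\xi,\eta)}&\text{if $S<t$ and it splits}.
\end{cases}$$
Always $\xi\cdot\X(\xi,t)=0$. If $K(\xi,\eta)=h(\eta)h(\zeta)/h*h(\xi)$, then $\X/h$ is the functional of \cite{LS,FRG}, up to normalization.

Put $W(\xi,t)=\ev|\X(\xi,t)|\in[0,\infty]$. The cascade is \emph{integrable on $(0,T)$} if $W<\infty$ a.e.\ on $\Rn\times(0,T)$. In that case conditioning on the first particle shows that $\ev\X$ solves \eqref{eq:FNS}. In all cases,
\begin{equation}\label{eq:W}
W(\xi,t)=e^{-t|\xi|^2}|\hat u_0(\xi)|+\int_0^te^{-(t-s)|\xi|^2}\Big(|\hat F(\xi)|+|\xi|\int\ev|\X_1(\eta,s)\star_\xi\X_2(\zeta,s)|\,d\eta\Big)ds .
\end{equation}
In particular
\begin{equation}\label{eq:mono}
W(\xi,t)\ge e^{-(t-t')|\xi|^2}W(\xi,t'),\qquad 0\le t'\le t .
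\end{equation}
When $W$ is written as a sum of integrals indexed by finite trees, the densities $K$ and the factors $2$ cancel. Thus $W$ does not depend on $K$, and integrability means absolute convergence of the tree expansion of \eqref{eq:FNS}. The expansion also shows that $W$ is even in $\xi$, that it is unchanged when $u_0$ and $F$ are translated together, and that the rescaled pair $\rho^{-1}u_0(x/\rho)$, $\rho^{-3}F(x/\rho)$ gives
\begin{equation}\label{eq:scale}
W^\rho(\xi,t)=\rho^{n-1}W(\rho\xi,t/\rho^2).
\end{equation}

For $0<T\le\infty$ and a function $v$ on $\Rn\times(0,T)$, let
$$\mathcal C_T(v)=\sup_{x,\;0<R^2<T}\Big(R^{-n}\int_0^{R^2}\!\!\int_{|y-x|<R}|v|^2\,dy\,dt\Big)^{1/2}.$$
Set $\|g\|_{BMO_T^{-1}}=\mathcal C_T(e^{t\Delta}g)$, $BMO^{-1}=BMO_\infty^{-1}$, and $\|v\|_{X_T}=\sup_{t<T}\sqrt t\|v(t)\|_\infty+\mathcal C_T(v)$. We use the following facts from \cite{KT}. A divergence-free field that is small in $BMO_T^{-1}$ generates a mild solution of the unforced equations, unique in a ball of $X_T$ whose radius depends only on $n$. The space $BMO^{-1}$ consists of the divergences of $BMO$ vector fields, with equivalent norms, and $L^n\hookrightarrow BMO^{-1}$.

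\section{Characterization of majorizing kernels}\label{sec:3}

\begin{definition}
As in \cite{OO}, $\mathcal H^\theta(\Rn)$ consists of the tempered functions $h:\Rn\to(0,\infty]$ that satisfy \eqref{eq:conv} for some $B$. The majorization space $\Fh$ has norm $\|v\|_\Fh=\|\hat v/h\|_\infty$. For measurable $f\ge0$ put
$$[f]_\theta=\sup\big\{\|f*\phi\|_2:\ \phi\ge0,\ \||\xi|^\theta\phi\|_2\le1\big\}.$$
\end{definition}

The functional $[\,\cdot\,]_\theta$ is monotone and subadditive, and it is continuous along increasing sequences.

\begin{lemma}\label{lem:basic}
$[f]_\theta$ is finite if and only if $f$ is tempered and $\ift f\in M^\theta$. In that case $[f]_\theta=\|\ift f\|_{M^\theta}$, and $\|v\|_{M^\theta}\le[f]_\theta$ whenever $|\hat v|\le f$. If $\theta\ge n/2$, then $[f]_\theta<\infty$ forces $f=0$ a.e. If $\theta<n/2$, then $[f]_\theta<\infty$ for all nonnegative $f\in L^1\cap L^2$.
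\end{lemma}

\begin{proof}
Suppose $[f]_\theta<\infty$. Then $f*\ind_{D_2}\in L^2$, so the integrals of $f$ over unit balls are bounded and $f$ is tempered. If $|\hat v|\le f$ and $\phi\in\mathcal S$, then $|\widehat{v\phi}|\le f*|\hat\phi|$, and Plancherel's theorem gives $\|v\|_{M^\theta}\le[f]_\theta$. Conversely, test the trace inequality for $\ift f$ with $0\le\hat\phi\in C_c^\infty$. Approximation and Fatou's lemma give $[f]_\theta\le\|\ift f\|_{M^\theta}$.

If $\theta\ge n/2$, normalized truncations of $|\xi|^{-2\theta}$ give probability densities $\phi_j$ supported in $D_{1/j}$ with $\||\xi|^\theta\phi_j\|_2\to0$. Any bounded, compactly supported $f_0$ with $0\le f_0\le f$ then satisfies $\|f_0\|_2=\lim\|f_0*\phi_j\|_2=0$. If $\theta<n/2$, then $\|\phi\ind_{D_1}\|_1+\|\phi\ind_{D_1^c}\|_2\le C\||\xi|^\theta\phi\|_2$, and Young's inequality applies.
\end{proof}

\begin{lemma}\label{lem:upper}
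If $h\in\mathcal H^\theta(\Rn)$ is even and has constant $B$, then $[h]_\theta\le2^{\max(\theta,1)}B$.
\end{lemma}

\begin{proof}
Let $\phi\ge0$ be bounded with compact support, and put $a=2^{\max(\theta,1)}$. Since $h$ is even and $|\xi-\eta|^\theta\le\frac a2(|\xi|^\theta+|\eta|^\theta)$,
$$\|h*\phi\|_2^2=\iint h*h(\xi-\eta)\,\phi(\xi)\phi(\eta)\,d\xi\,d\eta\le aB\int|\xi|^\theta\phi(\xi)\,h*\phi(\xi)\,d\xi .$$
The right side is finite because $h$ is locally integrable. It is at most $aB\||\xi|^\theta\phi\|_2\|h*\phi\|_2$. Divide by $\|h*\phi\|_2$, and pass to general $\phi$ by monotone convergence.
\end{proof}

\begin{lemma}\label{lem:bil}
There is $C_0=C_0(n,\theta)$ such that $\big[\,|\xi|^{-\theta}f*f\,\big]_\theta\le C_0[f]_\theta^2$ for all even $f\ge0$.
\end{lemma}

\begin{proof}
Assume $[f]_\theta=1$ and put $k=f*f$. The operator $A\phi=f*(|\cdot|^{-\theta}\phi)$ has norm one on $L^2$. So does $A^*A$, whose kernel is $|\xi|^{-\theta}k(\xi-\eta)|\eta|^{-\theta}$. We must bound the operator with kernel $|\xi-\eta|^{-\theta}k(\xi-\eta)|\eta|^{-\theta}$. For $\theta=0$ the two coincide, so let $\theta>0$.

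Where $|\xi-\eta|\ge|\xi|/2$, our kernel is at most $2^\theta$ times that of $A^*A$. For the remaining region, observe that
$$|D_{r/2}|\int_{D_r}k\le\|f*\ind_{D_r}\|_2^2\le r^{2\theta}|D_r| .$$
Summing over dyadic annuli gives $\int_{D_r}|y|^{-\theta}k(y)\,dy\le Cr^\theta$. Where $|\xi-\eta|<|\xi|/2$ we have $|\eta|>|\xi|/2$ and $|\xi-\eta|<|\eta|$. Hence this part of the kernel has bounded integrals in each variable, and Schur's test applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:kernels}]
Suppose $f\le h$ with $h\in\mathcal H^\theta(\Rn)$. The function $\tilde h(\xi)=\min\{h(\xi),h(-\xi)\}$ is an even kernel with the same constant $B$, and $f\le\tilde h$. Lemma \ref{lem:upper} gives $[f]_\theta\le2^{\max(\theta,1)}B$, and Lemma \ref{lem:basic} applies.

For the converse we may assume $[f]_\theta=1$, since multiplying a kernel by $\lambda$ multiplies its constant by $\lambda$. By Lemma \ref{lem:basic}, $\theta<n/2$ and there is a centered Gaussian $\gamma>0$ with $[\gamma]_\theta=1$. Take $B=8C_0$ and
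$$h_0=f+\gamma,\qquad h_{j+1}=h_0+B^{-1}|\xi|^{-\theta}h_j*h_j .$$
These even functions increase with $j$, and Lemma \ref{lem:bil} gives $[h_j]_\theta\le4$ by induction. Their limit $h$ is therefore tempered. It satisfies $h=h_0+B^{-1}|\xi|^{-\theta}h*h$, so it is a kernel with constant $B$ that dominates $f$.
\end{proof}

\begin{remark}
Lemmas \ref{lem:basic} and \ref{lem:upper}, applied to $\tilde h$, give a short proof of the bound $\theta<n/2$ of \cite{OO}. Theorem \ref{th:kernels} is a Fourier space counterpart of theorems of Maz'ya-Verbitsky \cite{MV} and Kalton-Verbitsky \cite{KV}, in which the same trace inequality governs the pointwise inequality $(-\Delta)^{-\theta/2}(v^2)\le Bv$. Lemma \ref{lem:bil} can also be deduced from \cite{MV}. Phan and Phuc \cite{PP} use $M^1$ for the stationary Navier-Stokes equations.
\end{remark}

\begin{cor}\label{cor:emb}
Let $h\in\mathcal H^\theta(\Rn)$ have constant $B$, and let $v\in\Fh$ be real. Then $\|v\|_{M^\theta}\le2^{\max(\theta,1)}B\|v\|_\Fh$. If $0\le\theta\le1$, then for $0<T<\infty$
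$$\|v\|_{BMO_T^{-1}}\le CB\,T^{(1-\theta)/2}\|v\|_\Fh .$$
In particular $v\in BMO^{-1}$ when $\theta=1$.
\end{cor}

\begin{proof}
We have $|\hat v|\le\|v\|_\Fh\tilde h$, so Lemmas \ref{lem:basic} and \ref{lem:upper} give the first claim. Testing the trace inequality with $\varphi_{x,R}$ gives $\int_{|y-x|<R}|v|^2dy\le CR^{n-2\theta}\|v\|_{M^\theta}^2$ for all $x$ and $R$. By Minkowski's inequality $e^{t\Delta}v$ obeys the same bound. Integrate it over $0<t<R^2$.
\end{proof}

The embeddings in \cite{OO} pass through Besov spaces with finite integrability exponent. For a general kernel this step fails.

\begin{prop}
If $0<\theta<n/2$, there is an even $h\in\mathcal H^\theta(\Rn)$ such that $\Fh$ does not embed in $\dot B_p^{s,\infty}$ for any $s\in\mathbf R$ and $1\le p<\infty$.
\end{prop}

\begin{proof}
Choose $\psi\ne0$ with $\hat\psi$ smooth, even, nonnegative and supported in $\{1\le|\xi|\le2\}$. Put
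$$v_m(x)=\sum_{|k|<m}(1-|k|/m)\,\psi(x-kLe_1),$$
where $L=L(m)\ge1$ is large. Then $\hat v_m$ is $\hat\psi$ times a Fej\'er kernel, so it is even and nonnegative. Since $v_m^2\le C\sum_{|k|<m}|\psi(\cdot-kLe_1)|$,
$$(-\Delta)^{-\theta}(v_m^2)\le C(1+mL^{2\theta-n})\le2C .$$
Schur's test, with test function $|v_m|$, bounds the operator $v_m(-\Delta)^{-\theta}v_m$ on $L^2$. Hence $\sup_m\|v_m\|_{M^\theta}<\infty$. On the other hand, for large $L$ we have $v_m\ge\psi(0)/4$ on at least $m/2$ disjoint balls of a fixed radius, so $\|v_m\|_p\ge c_pm^{1/p}$.

Let $m_j=2^{j^2}$. By Theorem \ref{th:kernels}, an even kernel $h$ dominates $\sum_j2^{-j}\hat v_{m_j}$. The sequence $2^{-j}v_{m_j}$ is bounded in $\Fh$. Its Besov norms are comparable to its $L^p$ norms and are unbounded.
\end{proof}

\section{Loss of integrability}\label{sec:4}

From now on $n\ge2$. For $n\ge3$ the direction of $\X(\eta,s)$ is random, and a product of two large vectors can be zero. We show that, whatever the directions may be, this affects only thin sets of frequencies. Put
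$$N_{\eta,s}(a)=\ev|\X(\eta,s)\cdot a|,\qquad a\in\Rn,$$
and let $|\eta\wedge\zeta|$ be the area of the parallelogram spanned by $\eta$ and $\zeta$.

\begin{lemma}\label{lem:triad}
For $\xi\ne0$, with $\zeta=\xi-\eta$,
\begin{equation}\label{eq:lower}
W(\xi,t)\ge\int_0^te^{-(t-s)|\xi|^2}\int N_{\eta,s}(\zeta)\,N_{\zeta,s}(\eta)\,\frac{\big||\eta|^2-|\zeta|^2\big|}{2|\xi|\,|\eta\wedge\zeta|}\,d\eta\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We project onto the plane of the triad and use the familiar two-dimensional interaction formula (compare \cite{DPTW}). For almost every $\eta$, the vectors $\eta$ and $\zeta$ span a plane. Let $\perp$ denote rotation through a right angle in this plane, and put $d=\eta^\perp\cdot\zeta$, so that $|d|=|\eta\wedge\zeta|$.

If $z\cdot\eta=w\cdot\zeta=0$, the projections of $z$ and $w$ onto the complexified plane have the form $a\eta^\perp$ and $b\zeta^\perp$. Then $z\cdot\xi=z\cdot\zeta=ad$ and $w\cdot\xi=w\cdot\eta=-bd$. Consequently
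$$2\mathrm i|\xi|\;\xi^\perp\cdot(z\odot_\xi w)=(z\cdot\xi)(w\cdot\xi^\perp)+(w\cdot\xi)(z\cdot\xi^\perp)=abd\,(|\zeta|^2-|\eta|^2),$$
and so
$$|\xi|\,|z\odot_\xi w|\ge|z\cdot\zeta|\,|w\cdot\eta|\,\frac{\big||\eta|^2-|\zeta|^2\big|}{2|\xi|\,|\eta\wedge\zeta|}.$$
For $\star=\odot$, insert this in \eqref{eq:W} and use the independence of $\X_1$ and $\X_2$. For $\star=\otimes$, first average the inner integral in \eqref{eq:W} with its image under $\eta\leftrightarrow\zeta$, and use $|z\otimes_\xi w|+|w\otimes_\xi z|\ge2|z\odot_\xi w|$.
\end{proof}

\begin{lemma}\label{lem:inter}
Let $L\ge1$, and let $E,E'\subset D_L$ have measure at least $m>0$. Suppose $W(\cdot,t_0)\ge M$ on $E$ and $W(\cdot,t_0)\ge M'$ on $E'$, where $0<M,M'<\infty$. For $\tau,\varepsilon\in(0,1]$ there is a measurable function $J$ such that
$$0\le J\le\ind_E*\ind_{E'},\qquad\int J\ge(1-\varepsilon)|E||E'|,$$
and, with $c=c(n,L)>0$,
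$$W(\xi,t_0+\tau)\ge c\,\tau(\varepsilon m)^3MM'J(\xi),\qquad\xi\ne0.$$
\end{lemma}

\begin{proof}
Let $s\in[t_0,t_0+\tau]$ and $\eta\in E$. By \eqref{eq:mono}, $\sum_iN_{\eta,s}(e_i)\ge W(\eta,s)\ge e^{-L^2}M$. Restricting the expectation to the event $|\X|\le A$, with $A$ large, gives a finite seminorm below $N_{\eta,s}$ whose value at some $e_i$ is at least $c_1M$, where $c_1=e^{-L^2}/2n$. By the Hahn-Banach theorem there is a unit vector $\omega$, depending on $\eta$ and $s$, such that
\begin{equation}\label{eq:HB}
N_{\eta,s}(a)\ge c_1M|\omega\cdot a|\quad\text{for all }a\in\Rn .
\end{equation}
The same holds at points of $E'$, with $M'$ in place of $M$.

Given $\delta>0$, call $(\eta,\zeta)\in E\times E'$ \emph{good at time $s$} if
$$N_{\eta,s}(\zeta)\ge c_1\delta M,\qquad N_{\zeta,s}(\eta)\ge c_1\delta M',\qquad\big||\eta|^2-|\zeta|^2\big|\ge\delta .$$
For fixed $\eta$, \eqref{eq:HB} shows that the first condition fails only for $\zeta$ in a slab of width $2\delta$. The second condition is symmetric to the first. Since $n\ge2$, the third fails on a set of $\zeta\in D_L$ of measure at most $C\delta$. The pairs that are not good therefore have measure at most
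$$C\delta(|E|+|E'|)\le2C\delta m^{-1}|E||E'|,\qquad C=C(n,L).$$
Take $\delta=\varepsilon m/2C$ and
$$J(\xi)=\frac1\tau\int_{t_0}^{t_0+\tau}\big|\{\eta:(\eta,\xi-\eta)\text{ is good at time }s\}\big|\,ds .$$
This has the first two properties. The last follows by restricting \eqref{eq:lower} to good pairs, for which $|\xi|\le2L$ and $|\eta\wedge\zeta|\le L^2$.
\end{proof}

We now square repeatedly, as Montgomery-Smith \cite{MS} does for the scalar equation. In our iteration the frequencies move toward the origin, and the losses from Lemma \ref{lem:inter} are only exponential in the number of steps.

\begin{prop}\label{prop:div}
For $L\ge1$ and $m>0$ there is $M_*=M_*(n,L,m)$ with the following property. If $W(\cdot,t_0)\ge M_*$ on a set $E\subset D_L$ with $|E|\ge m$, then $W(\xi,t)=\infty$ for all $t\ge t_0+2$ and almost every $\xi$ in $E\cup\{\hat u_0\ne0\}\cup\{\hat F\ne0\}$.
\end{prop}

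\begin{proof}
Put $t_k=t_0+1-2^{-k}$. We construct sets $E_k\subset D_L$ such that
$$\operatorname{diam}E_k\le2^{-k},\qquad|E_k|\ge m_k=m_0a^k,\qquad W(\cdot,t_k)\ge M_k\ \text{ on }E_k,$$
where $a=a(n)\in(0,1)$ and $m_0=m_0(n,L,m)>0$. For $E_0$ take a suitable piece of $E$, with $M_0=M_*$.

Given $E_k$, use the evenness of $W$ to apply Lemma \ref{lem:inter} to $E_k$ and $-E_k$, with $\varepsilon=1/2$ and $\tau=2^{-k-1}$. The resulting $J$ is supported in $D_{2^{-k}}$, is at most $|E_k|$, and has integral at least $|E_k|^2/2$. Hence the set
$$\{\xi\neq0:\ J(\xi)\ge|E_k|^2/(4|D_1|)\}$$
has measure at least $|E_k|/4$. It contains a set $E_{k+1}\subset D_{2^{-k}}$ of diameter at most $2^{-k-1}$ and measure at least $a|E_k|$. On this set $W(\cdot,t_{k+1})\ge c2^{-k}m_k^5M_k^2$. We may therefore take
$$M_{k+1}=A^{-k-1}M_k^2,\qquad A=A(n,L,m)\ge1 .$$
The quantity $A^{-k-2}M_k$ is squared at each step. With $M_*=2A^2$ we obtain $M_k\ge2^{2^k}$.

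It remains to transfer this growth to fixed frequencies. Let $L'\ge L$ and
$$E'=\{\xi\in D_{L'}:\ W(\xi,t_0+1)\ge1/L'\},$$
and suppose $|E'|>0$. For $k\ge1$, \eqref{eq:mono} gives $W(\cdot,t_0+1)\ge e^{-1}M_k$ on $E_k$. For large $k$ we have $m_k\le|E'|$, and we apply Lemma \ref{lem:inter} to $E_k$ and $E'$ at time $t_0+1$, with $\tau=1$ and $\varepsilon=2^{-k}$. This gives
$$W(\xi,t_0+2)\ge c\,8^{-k}m_k^4\,2^{2^k}\,\frac{J_k(\xi)}{|E_k|},$$
with $c$ independent of $k$. The functions $\ind_{E_k}/|E_k|$ form an approximate identity, so $J_k/|E_k|\to\ind_{E'}$ in $L^1$, and almost everywhere along a subsequence. Thus $W(\cdot,t_0+2)=\infty$ a.e.\ on $E'$.

Letting $L'\to\infty$ gives the same on $\{W(\cdot,t_0+1)>0\}$. By \eqref{eq:W} and \eqref{eq:mono} this set contains the one in the statement, apart from the origin, and the conclusion persists at later times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loss}]
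(a) By \eqref{eq:scale} we may assume $T=2$. There is a bounded set of positive measure on which $|\hat u_0|$ is bounded below by a positive constant. For the datum $\lambda u_0$ we have $W(\cdot,0)=\lambda|\hat u_0|$, so Proposition \ref{prop:div} applies with $t_0=0$ once $\lambda$ is large.

(b) In the plane $\X(\eta,s)$ is a multiple of $\eta^\perp$, so $N_{\eta,s}(\zeta)=W(\eta,s)|\eta\wedge\zeta|/|\eta|$. If $\alpha$ is the angle between $\xi$ and $\eta$, the inner integrand in \eqref{eq:lower} equals
$$W(\eta,s)W(\zeta,s)\,|\xi|\,\frac{\sin\alpha\,\big|2|\eta|\cos\alpha-|\xi|\big|}{2|\zeta|}.$$
The last fraction is at least $1/8$ when $\pi/8\le\alpha\le3\pi/8$ and $|\xi|\le|\eta|/100$.

Let $\Gamma(\beta,\gamma)$ be the sector of points whose argument is within $\gamma$ of $\beta$. In what follows, $c>0$ may depend on $F$. After a rotation, $|\hat F|\ge c$ on a bounded set $E\subset\Gamma(0,\pi/16)$ that has positive measure and positive distance $r_0$ from the origin. By \eqref{eq:W}, $W(\cdot,s)\ge c$ on $\pm E$ for $s\ge1$. Choose $0<\rho_0\le\min\{1,r_0/100\}$ so that the continuous function $\ind_E*\ind_{-E}$ is at least $|E|/2$ on $D_{\rho_0}$. Integrating over $t-|\xi|^{-2}\le s\le t$ in \eqref{eq:lower}, and using evenness, gives
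\begin{equation}\label{eq:first}
W(\xi,t)\ge c|\xi|^{-1}\qquad\text{for }\pm\xi\in\Gamma(\pi/4,\pi/16),\quad 0<|\xi|\le\rho_0,\quad t\ge2|\xi|^{-2}.
\end{equation}

Now let $\rho$ be small, and let $\xi\in\Gamma(0,\pi/16)$ with $\rho/2\le|\xi|\le\rho$. Restrict \eqref{eq:lower} to
$$\eta\in\Gamma(\pi/4,\pi/32),\qquad100\rho\le|\eta|\le\rho_0/2,\qquad\tfrac12\rho^{-2}\le s\le\rho^{-2}.$$
Then \eqref{eq:first} applies at both $(\eta,s)$ and $(\zeta,s)$, and
$$W(\xi,\rho^{-2})\ge\frac c\rho\int_{100\rho}^{\rho_0/2}\frac{dr}r=\frac c\rho\log\frac{\rho_0}{200\rho}.$$
By \eqref{eq:scale}, $W^\rho(\cdot,1)$ tends to infinity as $\rho\to0$, uniformly on the fixed set $\Gamma(0,\pi/16)\cap\{1/2\le|\xi|\le1\}$. Apply Proposition \ref{prop:div} to $W^\rho$ for small $\rho$, and take $T=3\rho^{-2}$.
\end{proof}

\begin{remark}
Part (b) is special to the plane. Let $n\ge3$, and suppose $f=|\hat u_0|+|\xi|^{-2}|\hat F|$ has $[f]_1$ small. Theorem \ref{th:kernels} gives a kernel $h\ge2f$ with $B\le1/2$. Induction on the height of the tree in \eqref{eq:W} then gives $W(\xi,t)\le h(\xi)$ for all $t$.
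\end{remark}

\section{Integrability and relation to Koch-Tataru solutions}\label{sec:5}

Throughout this section $F=0$ and $0<T\le\infty$. Constants depend only on $n$ and $\varphi$.

\subsection{Sufficiency}

\begin{theorem}\label{th:suff}
There is $\varepsilon_0>0$ such that the cascade of any datum with $\|\ift|\hat u_0|\|_{BMO_T^{-1}}\le\varepsilon_0$ is integrable on $(0,T)$. Its mean is the Fourier transform of the Koch-Tataru solution.
\end{theorem}

The proof combines the majorizing principle of \cite{LS,DPT} with the bilinear estimate of \cite{KT}, applied to the scalar equation. For nonnegative Fourier transforms that estimate has a short proof, which we include.

For $U(\xi,t)\ge0$, even in $\xi$, define
$$\tn U=\max\Big\{\sup_{t<T}\sqrt t\,\|U(t)\|_1,\ \ \sup_{\tau<T}\Big(\int_0^\tau\!\!\int U*U(\xi,s)\,e^{-\tau|\xi|^2}d\xi\,ds\Big)^{1/2}\Big\}.$$
Let $p_\tau$ be the heat kernel. If $U,V\in L^1(\Rn)$ are even and nonnegative, their inverse transforms $u,v$ are real, and for every $\zeta$
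\begin{equation}\label{eq:CS}
\int U*V(\eta)\,e^{-\tau|\eta+\zeta|^2}d\eta=\int uv\,e^{\mathrm i\zeta\cdot x}p_\tau\,dx\le\Big(\int u^2p_\tau\Big)^{1/2}\Big(\int v^2p_\tau\Big)^{1/2}.
\end{equation}
In particular $\tn\cdot$ is subadditive. It is clearly monotone.

\begin{lemma}\label{lem:lin}
If $|\hat v(\xi,t)|\le U(\xi,t)$, then $\|v\|_{X_T}\le C\tn U$. If $f\ge0$ is even and tempered, then $\tn{e^{-t|\xi|^2}f}$ is comparable to $\|\ift f\|_{BMO_T^{-1}}$.
\end{lemma}

\begin{proof}
At each time, $|v|\le\|U\|_1$ and $p_\tau*|v|^2\le\int U*U\,e^{-\tau|\xi|^2}d\xi$ everywhere. Since $p_\tau\ge c\tau^{-n/2}$ on $D_{\sqrt\tau}$, this proves the first claim and one half of the second.

For the other half let $g=\ift f$. Covering $\Rn$ by balls of radius $\sqrt\tau$ gives
$$\int_0^\tau\!\!\int|e^{s\Delta}g|^2p_\tau\,dx\,ds\le C\|g\|_{BMO_T^{-1}}^2 .$$
Also, for $s\le t/2$,
$$\|e^{-t|\xi|^2}f\|_1^2=|e^{t\Delta}g(0)|^2\le\int|e^{s\Delta}g|^2p_{t-s}\,dx\le2^{n/2}\int|e^{s\Delta}g|^2p_t\,dx .$$
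Integrate this over $0<s<t/2$.
\end{proof}

\begin{lemma}\label{lem:KT}
Let $b(U,V)(\xi,t)=|\xi|\int_0^te^{-(t-s)|\xi|^2}U*V(\xi,s)\,ds$. Then $\tn{b(U,V)}\le C\tn U\,\tn V$.
\end{lemma}

\begin{proof}
Assume $\tn U=\tn V=1$, and put $\Phi=U*V$ and $Z=b(U,V)$. By \eqref{eq:CS},
\begin{equation}\label{eq:Phi}
\|\Phi(s)\|_1\le\frac1s,\qquad\int_0^\tau\sup_\zeta\int\Phi(\eta,s)\,e^{-\tau|\eta+\zeta|^2}d\eta\,ds\le1 .
\end{equation}
We have $|\xi|e^{-(t-s)|\xi|^2}\le(t-s)^{-1/2}e^{-(t-s)|\xi|^2/2}$. Use the second bound in \eqref{eq:Phi} for $s<t/3$, with $\tau=t/3$, and the first for $s>t/3$. This gives $\|Z(t)\|_1\le Ct^{-1/2}$. A similar splitting at $s/2$ shows that
$$\Psi(\zeta,s)=\int_0^se^{-(s-s')|\zeta|^2}\Phi(\zeta,s')\,ds'$$
satisfies $\|\Psi(s)\|_1\le1+\log2$.

Now write $Z(\eta,t)Z(\zeta,t)$ as a double integral in $s$ and $s'$, reduce to $s'<s$ by symmetry, and integrate first in $t>s$. This yields
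\begin{align*}
\int_0^\tau\!\!\iint Z(\eta,t)&Z(\zeta,t)\,e^{-\tau|\eta+\zeta|^2}d\eta\,d\zeta\,dt\\
&\le\int_0^\tau\!\!\iint\frac{2|\eta||\zeta|}{|\eta|^2+|\zeta|^2}\,\Phi(\eta,s)\Psi(\zeta,s)\,e^{-\tau|\eta+\zeta|^2}d\eta\,d\zeta\,ds ,
\end{align*}
which is at most $1+\log2$ by \eqref{eq:Phi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:suff}]
Put $U=e^{-t|\xi|^2}|\hat u_0|$, $Z_0=0$ and $Z_{j+1}=U+b(Z_j,Z_j)$. If $\varepsilon_0$ is small, Lemmas \ref{lem:lin} and \ref{lem:KT} give $\tn{Z_j}\le2\tn U\le C\varepsilon_0$ for all $j$.

Let $W_j$ be the expectation of $|\X|$ over the event that the recursion defining $\X$ has height less than $j$. Then $W_0=0$ and $W_{j+1}\le U+b(W_j,W_j)$, so $W_j\le Z_j$. Monotone convergence gives $\tn W\le C\varepsilon_0$. The cascade is therefore integrable, and $\hat u=\ev\X$ solves \eqref{eq:FNS}, with the integral converging absolutely in $L^1(d\xi)$. So $u$ is a mild solution. By Lemma \ref{lem:lin}, $\|u\|_{X_T}\le C\varepsilon_0$, and uniqueness identifies $u$ with the Koch-Tataru solution.
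\end{proof}

\begin{remark}
The proof of Lemma \ref{lem:lin} shows that the second term in $\tn{e^{-t|\xi|^2}f}$ controls the first. Carrying out its time integral gives the explicit criterion
$$\|\ift f\|_{BMO_T^{-1}}^2\asymp\sup_{0<\tau<T}\iint\frac{f(\eta)f(\zeta)\,e^{-\tau|\eta-\zeta|^2}}{\tau^{-1}+|\eta|^2+|\zeta|^2}\,d\eta\,d\zeta .$$
This is a form of Fefferman's condition for $BMO$ functions with nonnegative Fourier coefficients; see \cite{SS}.
\end{remark}

\subsection{Necessity}

If $g$ is any real tempered distribution, then $\varphi_{y,R}\,g$ has a smooth Fourier transform of polynomial growth. Hence $\mathbf P(\varphi_{y,R}\,g\,e_i)$ is a datum.

\begin{theorem}\label{th:nec}
Let $g$ be a real tempered distribution. Suppose that the cascade of $\mathbf P(\varphi_{y,R}\,g\,e_i)$ is integrable on $(0,4R^2)$ whenever $y\in\Rn$, $0<R^2<T$ and $1\le i\le n$. Then $\|g\|_{BMO_T^{-1}}\le C$.
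\end{theorem}

The cutoff spreads the interaction of nearly opposite frequencies over a set of low frequencies of definite measure, where Proposition \ref{prop:div} can be applied. We make no claim about a single datum whose localizations are not assumed to have integrable cascades.

\begin{lemma}\label{lem:local}
If the cascades of $\mathbf P(\varphi ge_1)$ and $\mathbf P(\varphi ge_2)$ are integrable on $(0,4)$, then $\|\varphi g\|_{H^{-1}}\le C$.
\end{lemma}

\begin{proof}
Let $G=\widehat{\varphi g}$, which we may assume is not zero. Choose $\ell$ so large that, with
$$\beta(\eta)=(1+|\eta|)(1+\kappa|\eta|)^\ell,$$
the number $A=\|G/\beta\|_2$ is finite for every $\kappa>0$. It suffices to prove $A\le C$ for all small $\kappa$ and then let $\kappa\to0$.

Fix $\psi\in C_c^\infty$ equal to $1$ near the support of $\varphi$, so that $G=G*\hat\psi$. The weight $\beta$ is submultiplicative. For $\kappa$ small in terms of $\ell$, the quantities $\sup_{D_1}\beta$, $\|\beta\hat\psi\|_2$ and $\|\beta\nabla\hat\psi\|_1$ are bounded independently of $\ell$, by dominated convergence. The inequalities of Cauchy-Schwarz and Young then give
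\begin{equation}\label{eq:Bern}
\sup_{D_1}|G|\le CA,\qquad\big\|(G(\cdot-\xi)-G)/\beta\big\|_2\le C|\xi|A\quad(|\xi|\le1).
\end{equation}

Let $\mu$ be the probability measure $A^{-2}|G/\beta|^2d\eta$. Since $|P(\eta)e_1|^2+|P(\eta)e_2|^2\ge1$, there is $e\in\{e_1,e_2\}$ with $\mu\{|P(\eta)e|\ge1/2\}\ge1/2$. Let $r\in(0,1)$ be a small constant, to be chosen depending only on $n$ and $\varphi$. By \eqref{eq:Bern}, the set
$$H=\{\eta:\ |P(\eta)e|\ge1/2,\ |\eta|\ge\sqrt r\}$$
has $\mu(H)\ge1/2-Cr^{n/2}\ge1/4$.

Consider the cascade of $\mathbf P(\varphi ge)$. The event that the first particle survives gives $N_{\eta,s}(a)\ge e^{-s|\eta|^2}|G(\eta)|\,|P(\eta)e\cdot a|$. We insert this in \eqref{eq:lower}, using $|G(\zeta)|=|G(\eta-\xi)|$ and $|\eta\wedge\zeta|\le|\eta||\xi|$. For $0<|\xi|\le1$ the integral over $0<s<1$ is at least $c(1+|\eta|)^{-2}\ge c\beta(\eta)^{-2}$. Hence
\begin{equation}\label{eq:second}
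W(\xi,1)\ge c\int\frac{|G(\eta)|\,|G(\eta-\xi)|}{\beta(\eta)^2}\,q(\eta,\xi)\,d\eta,
\end{equation}
where
$$q(\eta,\xi)=|P(\eta)e\cdot\xi|\ |P(\eta-\xi)e\cdot\xi|\ \frac{\big|2\eta\cdot\xi-|\xi|^2\big|}{|\eta|\,|\xi|^2}.$$

There is $\delta=\delta(n)>0$ such that, for any unit vectors $a$ and $a'$, the inequalities $|a\cdot\xi|\ge\delta r$ and $|a'\cdot\xi|\ge\delta r$ hold together on at least half of $D_r$. For $\eta\in H$ take $a$ in the direction of $P(\eta)e$ and $a'=\mathbf e_\eta$. For $\xi\in D_r$ we have $\|P(\eta-\xi)-P(\eta)\|\le C\sqrt r$ and $|\xi|^2/|\eta|\le r^{3/2}$. So if $r$ is small, then $q(\eta,\xi)\ge\delta^3r/8$ for $\xi$ in at least half of $D_r$.

Put $H_\xi=\{\eta\in H:q(\eta,\xi)\ge\delta^3r/8\}$. By Fubini's theorem the average of $\mu(H_\xi)$ over $D_r$ is at least $1/8$. Thus $\mu(H_\xi)\ge1/16$ for all $\xi$ in a set $E\subset D_r$ with $|E|\ge|D_r|/16$. For $\xi\in E$ and small $r$, \eqref{eq:Bern} gives
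$$\int_{H_\xi}\frac{|G(\eta)|\,|G(\eta-\xi)|}{\beta(\eta)^2}\,d\eta\ge\frac{A^2}{16}-CrA^2\ge\frac{A^2}{32}.$$
Now fix $r$. By \eqref{eq:second}, $W(\cdot,1)\ge c'A^2$ on $E$. If $c'A^2\ge M_*(n,1,|D_r|/16)$, then Proposition \ref{prop:div} gives $W=\infty$ a.e.\ on $E\times[3,4)$, contrary to hypothesis. Hence $A\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:nec}]
Fix $R$ with $R^2<T$, and put $g_R(x)=Rg(Rx)$. By \eqref{eq:scale}, translation invariance and Lemma \ref{lem:local},
$$\sup_y\|\varphi_{y,1}\,g_R\|_{H^{-1}}\le C .$$
Take a smooth partition of unity $\chi_j=\chi(\cdot-y_j)$, where the $y_j$ form a lattice and $\chi$ is supported in the open unit ball. Since $\chi_jg_R=\chi_j\varphi_{y_j,1}g_R$, Plancherel's theorem gives
$$\int_0^1\|e^{t\Delta}(\chi_jg_R)\|_2^2\,dt\le C\|\chi_jg_R\|_{H^{-1}}^2\le C .$$
If $|y_j-x|\ge3$, $|x'-x|<1$ and $t\le1$, we also have
$$|e^{t\Delta}(\chi_jg_R)(x')|\le C\|\chi_j\,p_t(x'-\cdot)\|_{H^1}\le Ce^{-c|y_j-x|^2}.$$
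Summing over $j$ gives $\int_0^1\int_{|x'-x|<1}|e^{t\Delta}g_R|^2dx'dt\le C$ for every $x$. After undoing the scaling, this is the required bound on balls of radius $R$.
\end{proof}

\subsection{Fourier lattices}

\begin{proof}[Proof of Theorem \ref{th:main}]
If $\mathcal E\hookrightarrow BMO^{-1}$, then $\|\ift|\hat u_0|\|_{BMO^{-1}}\le C_{\mathcal E}\|u_0\|_{\mathcal E}$, and Theorem \ref{th:suff} applies to small data.

Conversely, suppose all small data in $\mathcal E$ have integrable cascades. The lattice and cutoff properties give
$$\|\mathbf P(\varphi_{y,R}\,g\,e_i)\|_{\mathcal E}\le\|\varphi_{y,R}\,g\|_{\mathcal E}\le C_{\mathcal E}\|g\|_{\mathcal E}.$$
By Theorem \ref{th:nec} with $T=\infty$, a ball of $\mathcal E$ about the origin is bounded in $BMO^{-1}$. Thus $\mathcal E\hookrightarrow BMO^{-1}$.

Give $\mathcal K$ the norm $\tn{e^{-t|\xi|^2}|\hat g|}$ with $T=\infty$. By Lemma \ref{lem:lin}, $\mathcal K$ is a Fourier lattice embedded in $BMO^{-1}$, and every Fourier lattice embedded in $BMO^{-1}$ embeds in $\mathcal K$. It remains to show that $\mathcal K$ admits cutoffs.

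Choose $\vartheta\in\mathcal S$ with $\hat\vartheta$ even and $\hat\vartheta\ge|\hat\varphi|$. For $g\in\mathcal K$ put $v=\ift|\hat g|$. The Fourier transform of $\vartheta(\cdot/R)v$ is nonnegative and dominates $|\widehat{\varphi_{y,R}\,g}|$. By Lemma \ref{lem:lin} and scaling, it is enough to prove
$$\|\vartheta v\|_{BMO^{-1}}\le C\|v\|_{BMO^{-1}}.$$
Write $v=\operatorname{div}a$, where $\|a\|_{BMO}\le C\|v\|_{BMO^{-1}}$ and $a$ has mean zero on $D_1$. Then
$$\vartheta v=\operatorname{div}(\vartheta a)-a\cdot\nabla\vartheta .$$
The mean of $a$ over a ball with center $x$ and radius $r\le1$ has modulus at most $C\|a\|_{BMO}\log((2+|x|)/r)$. Together with the John-Nirenberg inequality and the decay of $\vartheta$ and $\nabla\vartheta$, this gives
$$\|\vartheta a\|_{BMO}+\|a\cdot\nabla\vartheta\|_n\le C\|a\|_{BMO}.$$
Since $L^n\hookrightarrow BMO^{-1}$, the estimate follows.
\end{proof}

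\end{document}
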